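\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Birman--Menasco knots and branched double covers]{Birman--Menasco knots, branched double covers and a common stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Plamenevskaya's theorem that the transversely non-isotopic knots of Birman and Menasco have contactomorphic branched double covers. Each cover has a natural open book. After two positive stabilizations, the braid relation shows that the monodromies are conjugate. The same calculation applies to any two closed braids that differ by interchanging the exponents in the only two syllables involving the last generator. This includes the negative flypes studied by Harvey, Kawamuro and Plamenevskaya.
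\end{abstract}

\maketitle

\section{Introduction}

A transverse link $L$ in the standard contact sphere $(S^3,\xi_{std})$ determines a contact structure $\xi_L$ on its branched double cover $\Sigma(L)$. The contact manifold $(\Sigma(L),\xi_L)$ depends only on the transverse isotopy class of $L$, so one can try to use it to tell transverse knots apart. (Throughout, contact structures are positive and cooriented, and contactomorphisms preserve coorientations.)

A natural test is provided by the closed 3-braids
\begin{equation}\label{bm}
K_1=\sigma_1^{2p+1}\sigma_2^{2r}\sigma_1^{2q}\sigma_2^{-1}
\quad\mbox{and}\quad
K_2=\sigma_1^{2p+1}\sigma_2^{-1}\sigma_1^{2q}\sigma_2^{2r},
\end{equation}
where $p,q,r>1$ and $p+1\neq q\neq r$. Birman and Menasco \cite{BM} showed that these knots are not transversely isotopic, although they have the same smooth type and self-linking number. Plamenevskaya found that the double cover does not distinguish them.

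\begin{theorem}[{\cite[Theorems 1 and 5]{Pl}}]\label{main}
For every pair $K_1$, $K_2$ as in \eqref{bm}, there is a contactomorphism between $(\Sigma(K_1),\xi_{K_1})$ and $(\Sigma(K_2),\xi_{K_2})$.
\end{theorem}

The proof in \cite{Pl} first converts the crossings of a braid into contact $(\pm1)$-surgeries. The Legendrian surgery links for $K_1$ and $K_2$ are then identified by the methods of Harvey, Kawamuro and Plamenevskaya \cite{HKP}. They turn out to be Legendrian mirrors, so that the two contact structures are conjugate. A further argument from \cite{HKP} is needed to pass from conjugate to contactomorphic. The paper \cite{HKP} also uses its surgery descriptions to treat higher cyclic covers of these knots, as well as double covers of arbitrary braids related by a negative flype \cite[Theorems 1.2 and 5.9]{HKP}. For recent work on transverse knots that share a cyclic cover, see \cite{KN}.

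The purpose of this note is to replace all of these steps in the proof of Theorem~\ref{main} by a two-line calculation with Dehn twists. The calculation is easiest to see in the following more symmetric statement.

\begin{theorem}\label{swap}
Let $n\geq2$, let $v$ and $w$ be words in $\sigma_1^{\pm1},\dots,\sigma_{n-2}^{\pm1}$, and let $m,k\in\Z$. The transverse closed $n$-braids
$$
L_1=\sigma_{n-1}^{m}\,v\,\sigma_{n-1}^{k}\,w
\quad\mbox{and}\quad
L_2=\sigma_{n-1}^{k}\,v\,\sigma_{n-1}^{m}\,w
$$
have contactomorphic branched double covers.
\end{theorem}

The case $k=-1$ is the negative flype of \cite[Theorem 5.9]{HKP}, and it contains Theorem~\ref{main}. For general $m$ and $k$, the links $L_1$ and $L_2$ are Conway mutants and need not be smoothly isotopic. That their double covers are diffeomorphic goes back to Montesinos \cite{Mo} and Viro \cite{Vi}.

We work with the open book on $\Sigma(L)$ obtained by lifting the braid axis, which already appears in \cite{Pl,HKP}. Our way of combining a stabilization with the braid relation is modeled on the transverse isotopies that Birman and Wrinkle \cite{BW} use for exchange moves and positive flypes. The additional observation is that in the double cover we can stabilize along \emph{two parallel copies} of the same arc, one for each exponent. The only facts we need about open books and contact structures are that an open book determines a contact manifold, and that positive stabilization does not change it.

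\section{Transverse braids and open books}

This section contains standard material. Let $S$ be a compact connected oriented surface with non-empty boundary, and let $\Mod(S)$ be its mapping class group relative to the boundary. We write $\tau_c$ for the right-handed Dehn twist about a simple closed curve $c$. Recall that $\tau_c$ commutes with any diffeomorphism that is the identity near $c$, and that $\tau_c\tau_d\tau_c=\tau_d\tau_c\tau_d$ if $c$ and $d$ meet transversely in one point \cite[Chapter 3]{FM}.

An open book \emph{supports} a contact structure $\xi$ if, after an isotopy, $\xi$ has a contact form that is positive on the binding and whose differential is a positive area form on the interior of each page. We use the following results of Thurston--Winkelnkemper \cite{TW} and Giroux \cite{Gi}; see also \cite[Section 3]{Et} and \cite{vK}.

\begin{enumerate}
\item[(A)] Every open book supports a contact structure, unique up to isotopy. Thus a page $S$ and a monodromy $\phi\in\Mod(S)$ determine a contact manifold $M(S,\phi)$, whose contactomorphism type depends only on the conjugacy class of $\phi$.
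\item[(B)] Let the oriented surface $S'$ be obtained by attaching a 1-handle to $S$, and let $c\subset S'$ be a simple closed curve that crosses the cocore of the handle exactly once. Then $M(S',\phi\tau_c)\cong M(S,\phi)$, where $\phi$ is extended over the handle by the identity.
\end{enumerate}

In (B), the new twist may be inserted at any place in a factorization of the monodromy. Indeed, for $\phi_1,\phi_2\in\Mod(S)$, the product $\phi_1\tau_c\phi_2$ is conjugate to $\phi_2\phi_1\tau_c$, and $\phi_2\phi_1$ is conjugate to $\phi_1\phi_2$. Hence
\begin{equation}\label{insert}
M(S',\phi_1\tau_c\phi_2)\cong M(S,\phi_1\phi_2).
\end{equation}

We now turn to branched covers. Regard $S^3$ as the unit sphere in $\C^2$, with coordinates $(\rho_1e^{i\theta_1},\rho_2e^{i\theta_2})$. Then $\xi_{std}$ is the kernel of $\lambda=\rho_1^2\,d\theta_1+\rho_2^2\,d\theta_2$. The disks $\{\theta_1=\mathrm{const}\}$ are the pages of an open book with binding $A=\{\rho_1=0\}$. The form $\lambda$ is positive on $A$, and $d\lambda\wedge d\theta_1>0$ away from $A$. A \emph{transverse closed braid} is a link $L\subset S^3\setminus A$ that is positively transverse both to these disks and to $\xi_{std}$. Any closed braid about $A$ has this property once it is pushed close to the circle $\{\rho_2=0\}$.

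Let $\pi:\Sigma(L)\to S^3$ be the branched double cover, and put $\tilde L=\pi^{-1}(L)$. The contact structure $\xi_L$ is defined as follows \cite[Section 2]{Pl}. Near each component of $L$, choose cylindrical coordinates $(\rho,\theta,z)$ in which $\xi_{std}=\ker(dz+\rho^2d\theta)$. We take these neighborhoods disjoint from $A$. In the corresponding coordinates near $\tilde L$, we have $\pi(\rho,\theta,z)=(\rho^2,2\theta,z)$, so that
$$
\pi^*\lambda=h\,(dz+2\rho^4d\theta)
$$
for a positive function $h$. Choose a smooth function $f(\rho)$ that equals $\rho^2$ near $0$, equals $2\rho^4$ for $\rho$ beyond some small radius, and has $f'>0$ for $\rho>0$. Then $\xi_L$ is $\ker(dz+f\,d\theta)$ in these neighborhoods and $\ker\pi^*\lambda$ elsewhere.

To describe an open book for $\xi_L$, let $D\subset\C$ be the unit disk with marked points $x_1<\dots<x_n$ on the real axis. Let $S_n\to D$ be the double cover branched over these points, and let $\alpha_i\subset S_n$ be the simple closed curve lying over the segment $[x_i,x_{i+1}]$. The next lemma is well known (compare \cite[Sections 2 and 3]{HKP}); we include a proof for completeness.

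\begin{lemma}\label{lift}
If $L$ is a transverse closed $n$-braid, then $(\Sigma(L),\xi_L)\cong M(S_n,\phi)$, where $\phi$ is obtained from the braid word by replacing each $\sigma_i$ with $\tau_{\alpha_i}$.
\end{lemma}

\begin{proof}
Since $L$ is transverse to the disks, $\theta_1\circ\pi$ defines an open book on $\Sigma(L)$ with binding $\pi^{-1}(A)$ and page $S_n$. Its monodromy is a lift of the braid, viewed as a diffeomorphism of the marked disk. Small meridians of $A$ lift to closed loops, so this lift is the identity near $\partial S_n$. A disk neighborhood of $[x_i,x_{i+1}]$ is covered by an annulus with core $\alpha_i$, and the half-twist $\sigma_i$ lifts to the full twist $\tau_{\alpha_i}$ of this annulus \cite[Section 9.4]{FM}. The monodromy is therefore $\phi$.

To see that the open book supports $\xi_L$, extend $\mu=h\,(f-2\rho^4)\,d\theta$ by zero to $\Sigma(L)$, and set $\lambda_\epsilon=\pi^*\lambda+\epsilon\mu$. In our coordinates,
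$$
\lambda_\epsilon=h\,(dz+f_\epsilon\,d\theta),\qquad f_\epsilon=\epsilon f+2(1-\epsilon)\rho^4 .
$$
For $0<\epsilon\leq1$, the function $f_\epsilon'/\rho$ is positive, including at $\rho=0$. So these forms are contact, and by Gray's theorem their kernels are all isotopic to $\ker\lambda_1=\xi_L$. They are positive on the binding. With $\Theta=\pi^*d\theta_1$, we have
$$
d\lambda_\epsilon\wedge\Theta=\pi^*(d\lambda\wedge d\theta_1)+\epsilon\,d\mu\wedge\Theta
$$
away from the binding. The first term is positive off $\tilde L$ and zero on $\tilde L$. Along $\tilde L$ we have $\Theta(\partial_z)>0$ and $d\mu=2h\,dx\wedge dy$, where $x+iy=\rho e^{i\theta}$. Hence the second term is positive on an open neighborhood $U$ of $\tilde L$ that does not depend on $\epsilon$. On the compact set $\supp\mu\setminus U$, the first term dominates when $\epsilon$ is small. For such $\epsilon$, the form $d\lambda_\epsilon$ is positive on every page, and the lemma follows from (A).
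\end{proof}

\section{Interchanging two exponents}

\subsection{A common stabilization}
The main step is a statement about arbitrary open books.

\begin{prop}\label{key}
Let $\alpha\subset S$ be a simple closed curve, and let $\gamma\subset S$ be a properly embedded arc meeting $\alpha$ transversely in exactly one point. Put $a=\tau_\alpha$, and let $v$, $w$ be diffeomorphisms of $S$ that are the identity near $\partial S\cup\gamma$. Then for all $m,k\in\Z$,
$$
M(S,\,a^m v\,a^k w)\cong M(S,\,a^k v\,a^m w).
$$
\end{prop}

\begin{proof}
Take two disjoint parallel copies of $\gamma$, inside a neighborhood where $v$ and $w$ are the identity. Attach a 1-handle to $S$ at the endpoints of each copy, and call the resulting oriented surface $S'$. The two arcs close up over their handles to disjoint simple closed curves $c_1$ and $c_2$, each meeting $\alpha$ once (Figure~\ref{handles}).

\begin{figure}[ht]
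\begin{tikzpicture}[scale=0.85]
\draw[line width=11pt,gray!30] (-0.6,0.7) arc (0:180:1.3) -- (-3.2,-0.7) arc (180:360:1.3);
\draw[line width=11pt,gray!30] (0.6,0.7) arc (180:0:1.3) -- (3.2,-0.7) arc (360:180:1.3);
\fill[gray!30] (-1.8,-0.7) rectangle (1.8,0.7);
\draw[dashed] (-1.8,-0.7) -- (-1.8,0.7);
\draw[dashed] (1.8,-0.7) -- (1.8,0.7);
\draw[thick] (-1.8,0) -- (1.8,0);
\draw[thick] (-0.6,0.7) arc (0:180:1.3) -- (-3.2,-0.7) arc (180:360:1.3) -- cycle;
\draw[thick] (0.6,0.7) arc (180:0:1.3) -- (3.2,-0.7) arc (360:180:1.3) -- cycle;
\draw[thick,dotted] (0,-0.7) -- (0,0.7);
\node at (1.3,0.25) {$\alpha$};
\node at (0,-1) {$\gamma$};
\node at (-3.8,0) {$c_1$};
\node at (3.8,0) {$c_2$};
\end{tikzpicture}
\caption{A neighborhood of $\gamma$ with the two new handles. The rest of $S$ is attached along the dashed edges.}
\label{handles}
\end{figure}

Put $s=\tau_{c_1}$ and $t=\tau_{c_2}$. These twists commute with each other and with $v$ and $w$. Moreover, $asa=sas$ and $ata=tat$. Written as $a(sa)=(sa)s$ and $(sa)^{-1}a(sa)=s$, or as $(as)a(as)^{-1}=s$, the first relation gives
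$$
a^jsa=sas^j\quad\mbox{and}\quad asa^j=s^jas\qquad\mbox{for all }j\in\Z.
$$
The same identities hold with $t$ in place of $s$.

Each of $c_1$, $c_2$ runs once over its own handle and misses the other handle. Applying \eqref{insert} twice, we may therefore pass from $S$ to $S'$ and insert one $s$ and one $t$ anywhere in a monodromy, without changing the contact manifold. In both of our monodromies, insert $s$ into $a^m$ and $t$ into $a^k$, as follows:
\begin{align*}
(a^{m-1}sa)\,v\,(ata^{k-1})\,w&=(sas^{m-1})\,v\,(t^{k-1}at)\,w=s\,u\,t,\\
(a^{k-1}ta)\,v\,(asa^{m-1})\,w&=(tat^{k-1})\,v\,(s^{m-1}as)\,w=t\,u\,s.
\end{align*}
Here $u=a\,s^{m-1}t^{k-1}\,v\,a\,w$ in both lines. Since $s$ and $t$ commute, $sut$ and $tus$ are both conjugate to $ust$. By (A), both contact manifolds are contactomorphic to $M(S',ust)$.
\end{proof}

\subsection{Birman--Menasco braids}
It remains to find the arc $\gamma$ on the page of a branched double cover.

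\begin{proof}[Proof of Theorem \ref{swap}]
Let $\gamma\subset S_n$ be the preimage of the segment $[x_n,1]\subset D$. It is a properly embedded arc that misses $\alpha_1,\dots,\alpha_{n-2}$. It meets $\alpha_{n-1}$ only over $x_n$, and the intersection is transverse: in the local model $\zeta\mapsto\zeta^2$ for the cover, the two are the real and imaginary axes.

The words $v$ and $w$ give products $\tilde v$ and $\tilde w$ of Dehn twists about $\alpha_1,\dots,\alpha_{n-2}$, which we can take to be the identity near $\partial S_n\cup\gamma$. By Lemma~\ref{lift}, the covers of $L_1$ and $L_2$ are $M(S_n,a^m\tilde v\,a^k\tilde w)$ and $M(S_n,a^k\tilde v\,a^m\tilde w)$, where $a=\tau_{\alpha_{n-1}}$. Now apply Proposition~\ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Moving $\sigma_1^{2p+1}$ to the end of each word in \eqref{bm} does not change the closed braids. The resulting words are those of Theorem~\ref{swap}, with $n=3$, $m=2r$, $k=-1$, $v=\sigma_1^{2q}$ and $w=\sigma_1^{2p+1}$.
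\end{proof}

The proof does not use the restrictions on $p$, $q$ and $r$. It also gives an explicit open book for the common cover. The page is a torus with three boundary components, and the monodromy is
$$
a\,s^{2r-1}t^{-2}\,b^{2q}\,a\,b^{2p+1}s\,t,\qquad\mbox{where } a=\tau_{\alpha_2},\ b=\tau_{\alpha_1}.
$$

\begin{remark}
The argument does not descend to a transverse isotopy of $K_1$ to $K_2$. Stabilizing once along $\gamma$ corresponds to a positive Markov stabilization of the braid. However, the image of $\gamma$ in $D$ ends at a branch point, and it has no disjoint parallel copy ending at the same point. The second stabilization is available only in the cover. The argument is also specific to degree two, since in a cyclic cover of higher degree the preimage of $[x_n,1]$ is not an arc.
\end{remark}

\begin{example}
Theorem~\ref{swap} applies to some links that are not even smoothly isotopic. Take $n=4$, $v=\sigma_2$, $w=\sigma_2^{-1}\sigma_1^3$, $m=2$ and $k=4$. Both $L_1$ and $L_2$ consist of a trefoil and two unknots. The linking numbers of the trefoil with the unknots are $0$ and $2$ in $L_1$, but $0$ and $1$ in $L_2$.
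\end{example}

\end{document}
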